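\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\am}{\alpha_-}
\newcommand{\ap}{\alpha_+}
\newcommand{\apm}{\alpha_\pm}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Ha}{\mathcal H^{N-1}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title[The FitzHugh-Nagumo system beyond singularities]
{On the validity of the sharp interface asymptotics in the
FitzHugh-Nagumo system beyond singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

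\subjclass{35B25, 35K57, 35R35, 53E10}
\keywords{Singular perturbation, FitzHugh-Nagumo system, Allen-Cahn
equation, front profile, generic uniqueness, multiplicity one}

\begin{document}

\begin{abstract}
The formal asymptotics of bistable reaction-diffusion systems, such as
the FitzHugh-Nagumo system with an applied current, are known to be
correct until the limit interface becomes singular. We justify them
after that time, on a torus of any dimension and for initial data with
no preformed layer. For every current, the layer has the predicted
profile outside a negligible set, the predicted law of motion holds at
almost every point of the phase boundary, and the layer is single at
almost every such point where the driving force is not zero. For a
residual set of currents, although the system has no comparison
principle, the limit problem has a unique solution, which does not
fatten, the whole family of solutions converges to it, and the energy
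converges to the area.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s:intro}

This paper is concerned with the limit as $\ep\to0$, on time intervals
of arbitrary length, of the reaction-diffusion system
\[
({\rm RD}^\ep)\quad
\begin{cases}
u_t=\Delta u+\dfrac1{\ep^2}\bigl(f(u)+\ep f_1(u,v)+\ep I(x,t)\bigr)
&\text{in }\Omega\times(0,T)\vspace{2pt}\\
v_t=D\Delta v+h(u,v)&\text{in }\Omega\times(0,T)\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x)&\text{in }\Omega\,,
\end{cases}
\]
where $f$ is a balanced bistable nonlinearity and $I$ is a given
function, called the \emph{current}. The main example is the
FitzHugh-Nagumo system
\[
({\rm FHN}^\ep)\quad
\begin{cases}
u_t=\Delta u+\dfrac1{\ep^2}\bigl(f(u)-\ep f_0(u)-\ep v+\ep I(x,t)\bigr)
\vspace{2pt}\\
v_t=D\Delta v+\alpha u-\beta v\,,
\end{cases}
\]
with $\alpha,\beta>0$. When $f_1$ does not depend on $v$, the first
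equation is a forced Allen-Cahn equation.

Formal expansions make three predictions. The function $u^\ep$ has a
single transition layer; this layer has the profile of the
one-dimensional standing wave; and its position is determined by a mean
curvature flow with a driving force that depends on $v$. Alfaro,
Hilhorst and Matano \cite{AHM} and Alfaro and Matano \cite{AM} confirmed
these predictions for general initial data, as long as the limit
interface is smooth.

Interfaces in such systems do, however, merge, split and vanish. After
such an event several layers might lie on top of each other, and the
limit problem might have several solutions. For a scalar equation the
second difficulty is exceptional: solutions issued from different
initial levels are ordered, so only countably many of them can fatten.
In $({\rm FHN}^\ep)$ the inhibitor $v$ destroys this order.

Our aim is to prove that the three predictions remain correct through
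all singularities when the current is generic, and that a large part of
them remains correct for every current, including $I=0$.

\subsection{Notation and assumptions}\label{ss:assumptions}

We work on the torus $\Omega=\R^N/\mathbb Z^N$, $N\geq2$. The time $T>0$
is arbitrary and $Q:=\Omega\times(0,T)$. The assumptions on the
nonlinearities and on the data are taken from \cite{AM}.

The function $f$ is $C^2$, has exactly three zeros $\am<a<\ap$, and
\[
f'(\apm)<0\,,\qquad f'(a)>0\,,\qquad \int_{\am}^{\ap}f(r)\,dr=0\,.
\]
We put $W(u):=-\int_{\am}^uf$ and $\sigma:=\int_{\am}^{\ap}\sqrt{2W}$.
The functions $f_1$ and $h$ are $C^2$, and $D>0$. For all $L,M>0$ there
is $M_1\geq M$ with $h(u,-M_1)\geq0\geq h(u,M_1)$ when $|u|\leq L$. No
monotonicity is required of $f_1$ or $h$.

The data $u_0,v_0\in C^2(\Omega)$ do not depend on $\ep$. We fix
$\vartheta\in(0,1)$ and assume that $\Gamma_0:=\{u_0=a\}$ is a nonempty
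$C^{3+\vartheta}$ hypersurface on which $\nabla u_0\neq0$.

For $0<\gamma<1$ let $X^\gamma:=C^{1+\gamma,\frac{1+\gamma}2}(\bar Q)$.
The Banach space of currents is
\[
\I:=\text{the closure of }C^\infty(\bar Q)\text{ in }X^\vartheta .
\]
If $\gamma>\vartheta$, then $X^\gamma\subset\I$, and a uniformly
convergent sequence that is bounded in $X^\gamma$ converges in $\I$.

For a space-time point $z=(x,t)$ we write $\|z\|:=|x|+|t|^{1/2}$ and
$Q_r(z):=B_r(x)\times(t-r^2,t+r^2)$. The symbol $\nabla$ acts on $x$
only.

\begin{remark}[Uniform bounds]\label{rem:bounds}
Let $I$ stay in a bounded subset of $\I$. For small $\ep$ the system has
an invariant rectangle, so $(u^\ep,v^\ep)$ exists on $[0,T]$ and is
uniformly bounded. By the parabolic $L^p$ estimates, $v^\ep$ is bounded
in $X^\gamma$ for every $\gamma<1$.
\end{remark}

\subsection{Known results for the singular limit}\label{ss:known}

Let $\chi(\cdot,t)$ be the characteristic function of the region $E_t$
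where $u^\ep\to\ap$. The formal limit problem is
\[
({\rm RD}^0)\quad
\begin{cases}
V=-(N-1)\kappa+c&\text{on }\partial E_t\\
v_t=D\Delta v+\chi h(\ap,v)+(1-\chi)h(\am,v)&\text{in }Q\\
E_0=\{u_0>a\},\quad v(\cdot,0)=v_0\,,
\end{cases}
\]
where $V$ is the outward normal velocity, $\kappa$ is the mean
curvature, and
\begin{equation}\label{force}
c(x,t):=\frac1\sigma\int_{\am}^{\ap}
\bigl(f_1(r,v(x,t))+I(x,t)\bigr)\,dr
\end{equation}
is the \emph{driving force}. To give a meaning to $({\rm RD}^0)$ after
singularities, let $\varphi[c]$ be the viscosity solution of
\begin{equation}\label{LS}
\varphi_t=\Delta\varphi
-\frac{D^2\varphi\,\nabla\varphi\cdot\nabla\varphi}{|\nabla\varphi|^2}
+c\,|\nabla\varphi|
\end{equation}
with initial value $u_0-a$. A \emph{weak solution} of $({\rm RD}^0)$ is
a pair $(\chi,v)$, with $\chi$ measurable, such that $v$ solves its
initial value problem and
\begin{equation}\label{weak}
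\one_{\{\varphi[c]>0\}}\leq\chi\leq\one_{\{\varphi[c]\geq0\}}
\quad\text{a.e. in }Q\,.
\end{equation}
We say that it \emph{fattens} if $\{\varphi[c]=0\}$ has positive
Lebesgue measure. This can happen for smooth data, even without coupling
\cite{BP}.

In the smooth regime, convergence is due to Chen \cite{C}, the
$\mathcal O(\ep)$ estimate to \cite{AHM}, and the validity of the
profile to \cite{AM}. For scalar equations, convergence to the level set
flow for all time was proved in \cite{ESS,BSS,BaS}. For systems, Giga,
Goto and Ishii \cite{GGI} constructed global weak solutions, and Soravia
and Souganidis \cite{SS} studied the singular limit in that framework.
Uniqueness is known for short times, by Barles, Ley and Mitake
\cite{BLM}, and for the problem without curvature when the velocity is
positive \cite{BCLM}. We know of no earlier result on generic uniqueness
for $({\rm RD}^0)$ after singularities. For mean curvature flow with a
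transport term, the question of generic uniqueness is raised in
\cite{TT}.

The level set approach does not count the layers. This is done by the
limit of the energy, following Ilmanen \cite{Il}. For $N\leq3$, Mugnai
and R\"oger \cite{MR} obtained a law of motion for that limit in the
forced case. Their force is a density with respect to the energy, so it
is divided by the number of layers. R\"oger and Tonegawa \cite{RT}
removed this factor for stationary solutions, building on work of
Sch\"atzle \cite{Sch}. Without a force, multiple layers can persist
\cite{BrS}. Their absence, that is, the convergence of the energy to the
area, is a standing hypothesis in works such as \cite{LS}. It was proved
for the unforced equation with mean convex data by Nguyen and Wang
\cite{NW}. For almost every level set of \eqref{LS} with $c=0$, related
results on the limit flow itself are in \cite{ES,UL}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
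\section{Main results}\label{s:results}

The principal term of the formal expansion is $U_0(d^\ep/\ep)$. Here
\[
U_0''+f(U_0)=0\,,\qquad U_0(\pm\infty)=\apm\,,\qquad U_0(0)=a\,,
\]
and $d^\ep(\cdot,t)$ is the distance to $\{u^\ep(\cdot,t)=a\}$, taken
with the sign of $u^\ep-a$ and infinite if that set is empty. One such
layer has energy $\sigma$ per unit area. The layer is fully formed at
time $t=\ep$, and we define the energy measure
\[
\mu^\ep:=\Bigl(\frac\ep2|\nabla u^\ep|^2+\frac{W(u^\ep)}\ep\Bigr)
\one_{\{t\geq\ep\}}\,dx\,dt\,.
\]

Consider a sequence $\ep\to0$, currents $I^\ep\to I$ in $\I$, and the
corresponding solutions of $({\rm RD}^\ep)$. We call $(\chi,v,\mu)$ a
\emph{limit associated with $I$} if, for some such sequence,
\[
u^\ep\to\am+(\ap-\am)\chi\ \text{ in }L^1(Q)\,,\qquad
v^\ep\to v\ \text{ uniformly}\,,\qquad
\mu^\ep\rightharpoonup\mu\ \text{ on }\bar Q\,,
\]
with $\chi\in BV(Q;\{0,1\})$. Let $\partial^*E_t$ be the reduced
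boundary of $E_t=\{\chi(\cdot,t)=1\}$. The \emph{phase boundary} and its
area measure are
\[
\Gamma^*:=\{(x,t):x\in\partial^*E_t\}\,,\qquad
m:=|\nabla\chi|=(\Ha\llcorner\partial^*E_t)\,dt\,.
\]

\begin{theorem}[Validity for every current]\label{th:all}
Let the assumptions of subsection \ref{ss:assumptions} hold, and let
$I^\ep\to I$ in $\I$.
\begin{enumerate}
\item[{\rm(i)}] Every sequence $\ep\to0$ has a subsequence with a limit
$(\chi,v,\mu)$. For every limit, $(\chi,v)$ is a weak solution of
$({\rm RD}^0)$, $\mu\geq\sigma m$, and $u^\ep\to\apm$ locally uniformly
in $Q\cap\{\pm\varphi[c]>0\}$.
\item[{\rm(ii)}] There are sets $\mathcal N^\ep$ of Lebesgue measure
$o(\ep)$ such that
\begin{equation}\label{profile}
\lim_{\ep\to0}\ \sup_{(\Omega\times[\ep,T])\setminus\mathcal N^\ep}
\Bigl|u^\ep-U_0\Bigl(\frac{d^\ep}\ep\Bigr)\Bigr|=0\,.
\end{equation}
\item[{\rm(iii)}] For every limit, at $m$-almost every point $z_0$ the
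interface is twice differentiable and $V=-(N-1)\kappa+c$. Precisely,
there is a smooth function $\psi$, with $\psi(z_0)=0$ and
$\nabla\psi(z_0)\neq0$, which satisfies \eqref{LS} at $z_0$, and there
is a remainder $o(\|z-z_0\|^2)$ such that $u^\ep(z)\to\apm$ whenever $z$
is near $z_0$ and $\pm\psi(z)$ exceeds this remainder.
\item[{\rm(iv)}] For every limit, the layer is single where the driving
force is not zero:
\[
\mu=\sigma m\quad\text{on }\Gamma^*\cap\{c\neq0\}\,.
\]
\end{enumerate}
\end{theorem}

The layer has volume of order $\ep$, so $\mathcal N^\ep$ is negligible
in comparison. Some exceptional set is needed in \eqref{profile}: just
after the last component of $\{u^\ep\geq a\}$ disappears, we have
$d^\ep=-\infty$ while $\max u^\ep$ is close to $a$.

Theorem \ref{th:all} leaves open that the limit depends on the
subsequence, or that $\mu$ charges a set other than $\Gamma^*$. Our main
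theorem excludes both for a generic current.

\begin{theorem}[Uniqueness and full validity for a generic current]
\label{th:generic}
Let the assumptions of subsection \ref{ss:assumptions} hold. There is a
dense $G_\delta$ set $\mathcal G\subset\I$ such that the following hold
for every $I\in\mathcal G$.
\begin{enumerate}
\item[{\rm(i)}] Problem $({\rm RD}^0)$ has exactly one weak solution
$(\chi,v)$ on $[0,T]$, and this solution does not fatten.
\item[{\rm(ii)}] As $\ep\to0$, without extraction, $v^\ep\to v$
uniformly and $u^\ep\to\apm$ locally uniformly in
$Q\cap\{\pm\varphi[c]>0\}$.
\item[{\rm(iii)}] There are no multiple or hidden layers:
\[
\mu^\ep\rightharpoonup\sigma\,(\Ha\llcorner\partial^*E_t)\,dt
\quad\text{as }\ep\to0\,.
\]
\end{enumerate}
In {\rm(ii)} and {\rm(iii)} the current in $({\rm RD}^\ep)$ may be
replaced by any $I^\ep\to I$ in $\I$.
\end{theorem}

No assumption is made on the singularities. Taking the intersection over
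integer values of $T$, one obtains a residual set of currents on
$\Omega\times[0,\infty)$ for which the conclusions hold for all time.

\begin{remark}[What is not proved]
The initial data in Theorem \ref{th:generic} are arbitrary, and it is
the current that is generic. We do not know whether the same conclusions
hold for $I=0$ and generic initial data. Nor do we treat the Neumann
condition of \cite{AM}, under which the interface may reach the
boundary.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}\label{s:proof}

The proofs rest on two observations.
\begin{itemize}
\item[(a)] \emph{At almost every point of $\Gamma^*$ the velocity can be
computed in two ways. Barriers give $V=-(N-1)\kappa+c$, and the energy
balance gives $V=-(N-1)\kappa+c/\theta$, where $\theta$ is the number of
layers.} This is a parabolic counterpart of the strategy of
\cite{Sch,RT}.
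\item[(b)] \emph{Two ordered solutions of an artificial cooperative
problem enclose all the solutions of $({\rm RD}^0)$, provided the
current is chosen halfway between them. A delayed feedback brings this
current close to any prescribed one.} Comparing a system with a
cooperative one goes back at least to \cite{CS}. The point here is that
the enclosure can be made arbitrarily thin through singularities.
\end{itemize}

\subsection{Results quoted from the literature}\label{ss:tools}

We use the following standard facts on \eqref{LS}, for continuous forces
that are $L$-Lipschitz in $x$; see \cite{BSS,G}, and also \cite{BG} for
(L3) and \cite{CR} for the classical solution in (L4).
\begin{itemize}
\item[(L1)] The comparison principle holds for bounded semicontinuous
sub- and super-solutions. Lipschitz data have a unique solution, whose
Lipschitz constant in $x$ grows at most by the factor $e^{Lt}$. This
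solution is nondecreasing in $c$, is continuous in $c$ for uniform
convergence with $L$ fixed, and depends on $[0,t]$ only on
$c|_{[0,t]}$.
\item[(L2)] The sets $\{\pm\varphi>0\}$ depend only on the corresponding
initial sets. If $K$ is closed, $\one_K$ is a sub-solution and
$K\subset\{\varphi\geq0\}$ at $t=0$, then this inclusion holds for
$t<T$. The symmetric statement holds for super-solutions.
\item[(L3)] Among test functions with $\nabla\psi=0$ at the contact
point, it is enough to consider those with $D^2\psi=0$ there.
\item[(L4)] For $c$ in a bounded subset of $\I$ there is a common
$t_*>0$ such that, on $[0,t_*]$, the set $\{\varphi[c]=0\}$ is the
classical solution issued from $\Gamma_0$ and is the boundary of both
sets $\{\pm\varphi[c]>0\}$.
\end{itemize}

The next lemma is proved in \cite{AHM} in a bounded domain. The barriers
used there are functions of $u_0(x)$ and $t$ and involve the
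perturbation only through its supremum, so they apply on the torus.

\begin{lemma}[{Generation of the layer, \cite[Sections 3 and 4]{AHM}}]
\label{lem:gen}
Let $t^\ep:=f'(a)^{-1}\ep^2|\ln\ep|$. For small $\eta>0$ there is $M_0$
such that, for small $\ep$, we have
$\am-\eta\leq u^\ep(\cdot,t^\ep)\leq\ap+\eta$ in $\Omega$, and
$|u^\ep(x,t^\ep)-\apm|\leq\eta$ if $\pm(u_0(x)-a)\geq M_0\ep$.
\end{lemma}

The Besicovitch covering theorem holds for the cylinders $Q_r$
\cite{It}. We may therefore differentiate Radon measures along them, and
Lebesgue points and density points are understood in this sense. A
\emph{parabolic polynomial} is the sum of a polynomial of degree at most
two in space and a linear function of time.

\begin{lemma}[Second order expansions, \cite{Wa,Kr}]\label{lem:jets}
Let $H$ be continuous in an open subset of $\R^{N-1}\times\R$ and
satisfy $H_t\leq\mathcal M^+(D^2H)+C$ in the viscosity sense, where
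$\mathcal M^+$ is a uniformly elliptic Pucci maximal operator. For
almost every $z_0$ there is a parabolic polynomial $P$ such that
$H\leq P+o(\|z-z_0\|^2)$ near $z_0$, and $H=P+o(\|z-z_0\|^2)$ on a set
of density one at $z_0$.
\end{lemma}

\begin{proof}
We work in a relatively compact cylinder. By the $W^{2,\delta}$ estimate
of Wang \cite{Wa} (see also \cite{Dan}), almost every $(y,t)$ has the
following property. For some integer $M$ and some affine function
$\ell$, the function $\ell(y')+M(|y'|^2-t')$ lies above $H(y',t')$ for
$t'\leq t$ and equals $H$ at $(y,t)$.

Let $H_M(y,t)$ be the infimum at $(y,t)$ of all functions of this form
that lie above $H$ for $t'\leq t$. Then $H_M\geq H$, and the sets
$\{H_M=H\}$ cover almost every point. The function $M(|y|^2-t)-H_M$ is
convex in $y$ and nonincreasing in $t$. By the parabolic Alexandrov
theorem \cite[Appendix 2]{Kr}, it has a second order expansion almost
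everywhere. Take for $z_0$ such a point which is also a density point of
$\{H_M=H\}$.
\end{proof}

\subsection{Energy estimates}\label{ss:energy}

We write $g^\ep(x,t,r):=f_1(r,v^\ep(x,t))+I^\ep(x,t)$. For bounded $r$,
the functions $g^\ep$, $g^\ep_r$, $\nabla g^\ep$ are bounded and $g^\ep$
is $\frac12$-H\"older in $t$, uniformly in $\ep$. The constants in this
subsection depend on the currents only through a bound on their norms.

\begin{lemma}\label{lem:initial}
Let $d_0\in C^2(\Omega)$ have the sign of $u_0-a$ and agree with the
signed distance to $\Gamma_0$ near $\Gamma_0$. There is $t_0>0$ such
that, for small $\ep$ and $\ep/2\leq t\leq t_0$,
\begin{equation}\label{initial}
U_0\Bigl(\frac{d_0-Ct}\ep\Bigr)-C\ep\leq u^\ep\leq
U_0\Bigl(\frac{d_0+Ct}\ep\Bigr)+C\ep\,.
\end{equation}
The energy of $u^\ep(\cdot,\ep)$ is bounded. Moreover, for
$\ep\leq t\leq T$,
\begin{equation}\label{pointwise}
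\am-C\ep\leq u^\ep\leq\ap+C\ep\,,\qquad \ep|\nabla u^\ep|\leq C\,,\qquad
\frac\ep2|\nabla u^\ep|^2-\frac{W(u^\ep)}\ep\leq C\,.
\end{equation}
\end{lemma}

\begin{proof}
We use barriers of the type introduced in \cite{FM}. Choose $\eta,k_0$
small and $k_1$ large so that
$f(U_0)-f(U_0+q)+k_1qU_0'\geq2k_0q$ for $0\leq q\leq3\eta$. For
$t\geq t^\ep$ put
\[
q:=2\eta e^{-k_0(t-t^\ep)/\ep^2}+k_2\ep\,,\qquad
p:=p_0+\frac{k_1}{\ep^2}\int_{t^\ep}^tq\,,\qquad
u^+:=U_0\Bigl(\frac{d_0}\ep+p\Bigr)+q\,.
\]
Then $\ep p\leq C(\ep+t)$. For $t\leq t_0$ with $t_0$ small, the term
$U_0''(1-|\nabla d_0|^2)$ is therefore exponentially small, and
\begin{align*}
\ep^2(u^+_t-\Delta u^+)-f(u^+)-\ep g^\ep
&=U_0'(k_1q-\ep\Delta d_0)+U_0''(1-|\nabla d_0|^2)\\
&\quad+\ep^2q'+f(U_0)-f(U_0+q)-\ep g^\ep\\
&\geq k_0q-C\ep\geq0
\end{align*}
if $k_2$ is large. By Lemma \ref{lem:gen}, $u^\ep\leq u^+$ at time
$t^\ep$ if $p_0$ is large. This barrier and the symmetric one give
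\eqref{initial}.

Comparison with constants and interior estimates give the first two
bounds in \eqref{pointwise}, in fact for $t\geq\ep/2$. By
\eqref{initial} and interior estimates,
\[
\ep|\nabla u^\ep|+\dist(u^\ep,\{\am,\ap\})
\leq Ce^{-|d_0|/(C\ep)}+C\ep\quad\text{at }t=\ep\,,
\]
so the energy is bounded at that time.

The last bound follows from a Bernstein argument, as in \cite{HT}. Let
$U$ denote $u^\ep$ in the variables $x/\ep$ and $\tau=(t-\ep/2)/\ep^2$.
Let $G(U):=G_0-(U-a)^2/2$, with $G_0$ so large that $G(U)\geq1$, and put
\[
k(\tau):=\Lambda(\ep+\tau^{-1})\,,\qquad
Z:=\tfrac12|\nabla U|^2-W(U)-kG(U)\,.
\]
We have $Z<0$ for small $\tau$. Suppose that $Z$ reaches $0$ for the
first time at some point. There $|\nabla U|^2\geq2W+2k$, and
$\nabla Z=0$ gives $|D^2U|^2\geq(W'+kG')^2$. Since
$-k'\leq k^2/\Lambda$, we obtain
\[
0\leq Z_\tau-\Delta Z\leq-kG'W'-(k-C\ep)|\nabla U|^2
+C\ep|W'|+C\ep k+C\ep^2+Ck^2/\Lambda\,.
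\]
For large $\Lambda$ we have $(k-C\ep)|\nabla U|^2\geq kW+k^2$. On
$[\am-C\ep,\ap+C\ep]$ we also have $G'W'+W\geq C^{-1}|W'|-C\ep$. As
$\ep\leq k/\Lambda$, the right-hand side is negative for large
$\Lambda$, a contradiction. Hence $Z<0$, and it remains to note that
$k\leq3\Lambda\ep$ for $t\geq\ep$.
\end{proof}

We next remove the forcing at the two wells. Let $\ell_\pm(x,t)$ be a
mollification of $-g^\ep(x,t,\apm)/f'(\apm)$ at scale $\ep$ in $x$ and
$\ep^2$ in $t$. It differs from that function by $\mathcal O(\ep)$, and
$|\nabla\ell_\pm|+\ep|D^2\ell_\pm|+\ep|\partial_t\ell_\pm|\leq C$. Let
$\ell(x,t,r)$ be affine in $r$ and equal to $\ell_\pm$ at $r=\apm$.
Define $w=w^\ep$ by $u^\ep=w+\ep\ell(x,t,w)$. For $t\geq\ep$, Taylor's
formula and \eqref{pointwise} give
\begin{equation}\label{eq-w}
\ep w_t=\ep\Delta w-\frac{W'(w)}\ep+F\,,\qquad
F=\hat g(x,t,w)+\mathcal O(\ep)\,,\qquad
\hat g:=g^\ep+f'\ell-\ell_rf\,.
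\end{equation}
Since $\hat g(x,t,\apm)=\mathcal O(\ep)$ and $f$ is balanced, we have
\begin{equation}\label{F}
|F|\leq C\bigl(\sqrt{W(w)}+\ep\bigr)\,,\qquad
\int_{\am}^{\ap}\hat g\,dr=\int_{\am}^{\ap}g^\ep\,dr\,.
\end{equation}

Put
\[
e:=\frac\ep2|\nabla w|^2+\frac{W(w)}\ep\,,\qquad
\xi:=\frac\ep2|\nabla w|^2-\frac{W(w)}\ep\,,\qquad
j:=-\ep w_t\nabla w\,.
\]
The functions $e$ and $\xi$ differ from the same expressions for $u^\ep$
by at most $C(\ep e+\sqrt{\ep e}+\ep)$. In particular $\xi\leq C$.
Equation \eqref{eq-w} gives
\begin{equation}\label{balance}
e_t+\dive j=Fw_t-\ep w_t^2\,,\qquad
\dive(e\,{\rm Id}-\ep\nabla w\otimes\nabla w)=j+F\nabla w\,.
\end{equation}
By the first identity, \eqref{F} and Gronwall's lemma,
\begin{equation}\label{energy}
\sup_{\ep\leq t\leq T}\int_\Omega e\,dx
+\int_\ep^T\!\!\int_\Omega\Bigl(\ep w_t^2+\frac{F^2}\ep\Bigr)dx\,dt
\leq C\,.
\end{equation}
Thus $e\,\one_{\{t\geq\ep\}}dx\,dt$ has the same limits as $\mu^\ep$.

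As usual, \eqref{energy} bounds $\int_{\am}^w\sqrt{2W}$ in $BV$ of space
and time. With Remark \ref{rem:bounds}, this shows that every sequence
has a subsequence with a limit $(\chi,v,\mu)$. For every limit, $v$
solves its equation in $({\rm RD}^0)$, $\mu=\mu_t\,dt$ and
$\mu\geq\sigma m$. By \eqref{balance} and \eqref{energy},
\begin{equation}\label{time}
\Bigl|\int\zeta_t\,d\mu\Bigr|\leq
C(\|\zeta\|_\infty+\|\nabla\zeta\|_\infty)
\quad\text{for all }\zeta\in C^1(\bar Q)\,.
\end{equation}

Finally we record Ilmanen's monotonicity formula \cite{Il}. Extend $w$
periodically to $\R^N$, and let
$\rho:=(4\pi(s-t))^{-\frac{N-1}2}e^{-|x-y|^2/4(s-t)}$ and
$Y:=w_t+\nabla\rho\cdot\nabla w/\rho$. The identities \eqref{balance}
give
\[
\frac d{dt}\int\rho e\,dx
=\int\rho\Bigl(\frac\xi{2(s-t)}-\ep Y^2+FY\Bigr)dx\,.
\]
Since $\xi\leq C$ and $\int\rho\,dx=\sqrt{4\pi(s-t)}$, it follows that,
for $s\leq T+1$,
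\begin{equation}\label{mono}
\frac d{dt}\int\rho e\,dx+\int\frac{\rho\,|\xi|}{2(s-t)}\,dx
\leq C\int\rho e\,dx+\frac C{\sqrt{s-t}}\,.
\end{equation}

\subsection{The limit of the transition layer}\label{ss:layer}

Fix a sequence with a limit $(\chi,v,\mu)$, and let $g$ be the uniform
limit of $g^\ep$. Fix $\delta_0>0$ such that $f'<0$ within distance
$2\delta_0$ of $\apm$. Let $K^+$ be the set of cluster points of
sequences $z_\ep\in\Omega\times[\ep,T]$ with
$u^\ep(z_\ep)\geq\am+\delta_0$, taken along subsequences. Define $K^-$
in the same way by $u^\ep(z_\ep)\leq\ap-\delta_0$. These closed sets
cover $\bar Q$. We put $\Sigma:=K^+\cap K^-\cap Q$.

Suppose that $g^\ep\leq\bar g$ in an open set $O\subset Q$, where
$\bar g=\bar g(r)$ is smooth. Let $\apm^\ep[\bar g]$ be the zeros of
$f+\ep\bar g$ near $\apm$. Where $u^\ep\leq\apm+\delta_0$, the function
$(u^\ep-\apm^\ep[\bar g])_+$ is a sub-solution for
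$\partial_t-\Delta+C^{-1}\ep^{-2}$, so it is exponentially small in the
interior. Hence, locally uniformly,
\begin{equation}\label{wells}
u^\ep\leq\ap^\ep[\bar g]+o(\ep)\ \text{ in }O\,,\qquad
u^\ep\leq\am^\ep[\bar g]+o(\ep)\ \text{ in }O\setminus K^+\,.
\end{equation}
The symmetric lower bounds hold as well. In particular
$u^\ep=\alpha_\mp+\mathcal O(\ep)$ locally in $Q\setminus K^\pm$. By
interior estimates $e=\mathcal O(\ep)$ there, so $\mu$ is carried by
$\Sigma$.

\begin{lemma}\label{lem:density}
For almost every $t$ we have $\mu_t\ll\Ha$. For each $t_1>0$ there are
$C,R$ such that, for all $z=(y,s)\in\Sigma$ with $s\geq t_1$ and all
$r\leq C^{-1}$,
\begin{equation}\label{density}
\mu\bigl(\bar B_{Rr}(y)\times[s-2r^2,s-r^2]\bigr)\geq C^{-1}r^{N+1},
\qquad \mu(Q_r(z))\leq Cr^{N+1}.
\end{equation}
Moreover $\int_\ep^T\!\int_\Omega|\xi|\,dx\,dt\to0$.
\end{lemma}

\begin{proof}
Integrate \eqref{mono} from time $\ep$, with pole $(y,t+r^2)$. This
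gives $\int_{B_r(y)}e(\cdot,t)\leq Cr^{N-1}$ for all $y$, all
$t\geq t_1/2$ and all $r\leq1$. The first assertion and the upper bound
in \eqref{density} follow.

Let $z\in\Sigma$. Along a subsequence there are $(y_\ep,s_\ep)\to z$ at
which $u^\ep\in[\am+\delta_0,\ap-\delta_0]$. Otherwise $u^\ep$ would be
close to a single well in a fixed neighborhood of $z$, the same well for
all small $\ep$ by the $L^1$ convergence, and $z$ would not be in
$\Sigma$. Take the pole $(y_\ep,s_\ep+\ep^2)$. By the gradient bound,
$\int\rho e\geq C^{-1}$ at time $s_\ep$. By \eqref{mono}, half of this
bound holds during a fixed short time before $s_\ep$. For
$t\in[s-2r^2,s-r^2]$, the upper bound just proved shows that the
exterior of $B_{Rr}(y)$ contributes little if $R$ is large. Integration
in $t$ gives the lower bound in \eqref{density}.

Any limit of $|\xi|\,dx\,dt$ has the form $\varpi\mu$ with
$0\leq\varpi\leq1$. Let $z=(y,s)\in\Sigma$ be a $\mu$-Lebesgue point of
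$\varpi$. By \eqref{mono}, $\rho\varpi/(s-t)$ is $\mu$-integrable on
$\{t<s\}$, so its integral over the first set in \eqref{density} tends
to $0$ with $r$. By \eqref{density}, this integral is at least
$C^{-1}\varpi(z)-o(1)$. Hence $\varpi(z)=0$.
\end{proof}

The next lemma is of a classical kind \cite{BSS,BaS}. We prove it
because we need it for the sets $K^\pm$ themselves.

\begin{lemma}\label{lem:visc}
In $Q$, the function $\one_{K^+}$ is a viscosity sub-solution of
\eqref{LS}, and $-\one_{K^-}$ is a viscosity super-solution.
\end{lemma}

\begin{proof}
By symmetry we consider $K^+$ only. Let $z_0=(x_0,t_0)\in K^+\cap Q$,
and let $\psi$ be smooth, with $\psi(z_0)=0$ and $\psi\geq0$ on $K^+$
near $z_0$.

Suppose first that $\nabla\psi=0$, $D^2\psi=0$ and $\psi_t>0$ at $z_0$.
Then $\bar B_{Rr}(x_0)\times[t_0-2r^2,t_0-r^2]$ misses $K^+$ for small
$r$. Hence $z_0\in\Sigma$, and \eqref{density} is contradicted.

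By (L3), it remains to treat the case $\nabla\psi(z_0)\neq0$. Adding a
quartic term, we may assume that $\psi>0$ on $K^+\setminus\{z_0\}$ near
$z_0$. Let $d(\cdot,t)$ be the distance to $\{\psi(\cdot,t)=0\}$, with
the sign of $\psi$. If the sub-solution inequality fails, then
$d_t-\Delta d>c$ at $z_0$.

For small $\eta>0$ choose a smooth $\bar g$ with
$g(z_0,\cdot)<\bar g<g(z_0,\cdot)+\eta$. By \cite{FM} there is an
increasing travelling wave
\[
U_\ep''-\ep c_\ep U_\ep'+f(U_\ep)+\ep(\bar g(U_\ep)+\eta)=0\,,\qquad
U_\ep(0)=a\,,
\]
which tends to $\apm^\ep[\bar g+\eta]$ at $\pm\infty$ at a uniform
exponential rate. Multiplication by $U_\ep'$ shows that
$c_\ep\to\sigma^{-1}\int_{\am}^{\ap}(\bar g+\eta)$. We can thus choose
$\eta$ and a cylinder $O$ centered at $z_0$ so that $g^\ep\leq\bar g$
and $d_t-\Delta d\geq c_\ep$ near $\bar O$ for small $\ep$.

Take $\tau>0$ with $d>2\tau$ on $K^+\cap\partial O$. The function
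$U_\ep((d-\tau)/\ep)$ is a super-solution in $O$. The numbers
$\apm^\ep[\bar g+\eta]$ exceed $\apm^\ep[\bar g]$ by a positive multiple
of $\ep$. Hence this function lies above $u^\ep$ on $\partial O$, by the
first inequality in \eqref{wells} where $d\geq2\tau$ and by the second
where $d\leq2\tau$. It therefore lies above $u^\ep$ in $O$. Since it
tends to $\am$ near $z_0$, this contradicts $z_0\in K^+$.
\end{proof}

\subsection{Proof of (i) and (ii) in Theorem \ref{th:all}}

By \eqref{initial}, $K^\pm\subset\{\pm(u_0-a)\geq0\}$ at $t=0$. Lemma
\ref{lem:visc} and (L2) give
\begin{equation}\label{inclusion}
K^\pm\cap Q\subset\{\pm\varphi[c]\geq0\}\,,\qquad
\Sigma\subset\{\varphi[c]=0\}\,.
\end{equation}
Together with \eqref{wells} and subsection \ref{ss:energy}, this proves
(i).

For (ii), let $p^\ep:=(\ep^2w_t)^2+\ep|\xi|$. By \eqref{energy} and
Lemma \ref{lem:density}, applied to subsequences, the integral of
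$p^\ep$ over $\Omega\times[\ep,T]$ is $o(\ep)$. If $R_\ep\to\infty$
slowly enough, Fubini's theorem shows that
\[
\mathcal N^\ep:=\Bigl\{(x,t):\
\ep^{-N}\int_{B_{\ep R_\ep}(x)}p^\ep(\cdot,t)>R_\ep^{-1}\Bigr\}
\]
has measure $o(\ep)$.

Take any sequence $(x_\ep,t_\ep)\notin\mathcal N^\ep$ with
$t_\ep\geq\ep$. By interior estimates, a subsequence of
$y\mapsto u^\ep(x_\ep+\ep y,t_\ep)$ converges in $C^1_{loc}(\R^N)$. The
limit $U$ is also the limit of the rescaled $w$. It takes values in
$[\am,\ap]$ and satisfies
\[
\Delta U+f(U)=0\,,\qquad |\nabla U|^2=2W(U)\,.
\]
If $U\equiv\apm$, then $d^\ep(x_\ep,t_\ep)/\ep\to\pm\infty$. Otherwise
$\am<U<\ap$ by the strong maximum principle, and $U_0^{-1}(U)$ is
harmonic with a gradient of length one. Then $U(y)=U_0(n\cdot y+y_0)$
with $|n|=1$, and $d^\ep(x_\ep,t_\ep)/\ep\to y_0$. In both cases
$u^\ep-U_0(d^\ep/\ep)\to0$ at $(x_\ep,t_\ep)$, which proves (ii).

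\subsection{Proof of (iii) in Theorem \ref{th:all}}

Since $\chi\in BV(Q)$, the measure $m$ is carried by countably many
$C^1$ hypersurfaces of space-time whose normal has a nonzero spatial
part, and it is absolutely continuous with respect to their area. It is
enough to work on one of them. After relabelling the coordinates we write
it as $\mathcal S=\{x_N=H_0(z')\}$, where $z'=(x_1,\dots,x_{N-1},t)$.

\medskip\noindent\emph{Step 1: a cone condition.}
At $m$-almost every $z_0=(x_0,t_0)\in\mathcal S$ we have
$\mu(Q_r(z_0)\setminus\mathcal S)=o(\mu(Q_r(z_0)))=o(r^{N+1})$. Suppose
that $z\in\Sigma$, $r=\|z-z_0\|$ and $|x_N-H_0(z')|\geq r/2$. Then
$Q_{r/C}(z)$ misses $\mathcal S$, which contradicts \eqref{density} if
$r$ is small. Hence, for some integer $L$,
\[
\Sigma\subset\{|x_N-x_{0N}|\leq L\|z'-z_0'\|\}\quad\text{near }z_0\,.
\]
Near $z_0$, each of the two complementary cones is connected, so it lies
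in one of the disjoint open sets $Q\setminus K^+$ and $Q\setminus K^-$.
On these sets $\chi=0$ and $\chi=1$ respectively. We may assume that
$x_0\in\partial^*E_{t_0}$, and then the two cones lie in different sets.
After a reflection if necessary, there is a closed box $B\subset Q$ with
rational corners, containing $z_0$ in its interior, such that
\begin{equation}\label{cone}
K^\pm\cap B\subset\{\pm(x_N-x_{0N})\leq L\|z'-z_0'\|\}\,.
\end{equation}
There are countably many choices of $B$, $L$ and the reflection. We fix
one, and let $\mathcal Z$ be the set of points $z_0\in\mathcal
S\cap\Sigma$ in the interior of $B$ that satisfy \eqref{cone}.

\medskip\noindent\emph{Step 2: Lipschitz envelopes.}
Define
\[
H^+(z'):=\max_{\bar z\in K^+\cap B}
\bigl(\bar x_N-2L\|z'-\bar z'\|\bigr),\qquad
H^-(z'):=\min_{\bar z\in K^-\cap B}
\bigl(\bar x_N+2L\|z'-\bar z'\|\bigr).
\]
These functions are continuous and $2L$-Lipschitz in space. We have
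$x_N\leq H^+(z')$ on $K^+\cap B$ and $x_N\geq H^-(z')$ on $K^-\cap B$.
If $z_0\in\mathcal Z$, then $H^\pm(z_0')=x_{0N}$, and both extrema are
attained only at $z_0$. So $z_0'$ belongs to the open set $O$ of those
$z'$ for which all extremal points lie in the interior of $B$.

Let a smooth $\zeta$ touch $H^+$ from above at a point of $O$. A
translate of the graph of $\zeta$ then touches $K^+$ from above at a
maximum point $\bar z$. By Lemma \ref{lem:visc},
\[
\zeta_t\leq\Bigl({\rm Id}-
\frac{\nabla\zeta\otimes\nabla\zeta}{1+|\nabla\zeta|^2}\Bigr):D^2\zeta
+\|c\|_\infty\sqrt{1+|\nabla\zeta|^2}\,.
\]
Since $|\nabla\zeta|\leq2L$, Lemma \ref{lem:jets} applies in $O$ to
$H^+$, and in the same way to $-H^-$.

\medskip\noindent\emph{Step 3: the expansion.}
At almost every point of $O\cap\{H^+=H^-\}$, the two polynomials given
by Lemma \ref{lem:jets} agree to second order on a set of density one,
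so they coincide. Thus, for $m$-almost every $z_0\in\mathcal Z$, there
is a parabolic polynomial $P$ such that $\psi(z):=P(z')-x_N$ vanishes at
$z_0$ and
\begin{equation}\label{second}
\pm\psi(z)\geq-o(\|z-z_0\|^2)\quad\text{for }z\in K^\pm\,.
\end{equation}
The derivatives of $\psi$ at $z_0$ therefore form a parabolic superjet
of $\one_{K^+}$ and a parabolic subjet of $-\one_{K^-}$. By Lemma
\ref{lem:visc}, $\psi$ satisfies \eqref{LS} at $z_0$. With
\eqref{wells}, this proves (iii).

\subsection{Proof of (iv) in Theorem \ref{th:all}}

We first pass to the limit in \eqref{balance}. Let
$\hat G(x,t,r):=\int_{\am}^r\hat g$. Then
\[
F\nabla w=\nabla\bigl[\hat G(x,t,w)\bigr]-(\nabla\hat G)(x,t,w)
+\mathcal O(\ep|\nabla w|)\,.
\]
By \eqref{F} and the $L^1$ convergence of $w$, this tends to
$\sigma\nabla(c\chi)-\sigma\chi\nabla c=\sigma c\nabla\chi$ in the sense
of distributions. We write $\sigma\nabla\chi=\mathbf q\,\mu$, with
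$|\mathbf q|\leq1$.

Along a subsequence, $e\,{\rm Id}-\ep\nabla w\otimes\nabla w$ converges
to $\Pi\mu$, where ${\rm Id}-\Pi$ is symmetric and nonnegative. Its
trace is $1$, because $\xi\to0$. In particular $0\leq\Pi\leq{\rm Id}$.
We may also assume that $Fw_t-\ep w_t^2$ converges to a finite signed
measure $\lambda$. In $Q$, this measure is carried by $\Sigma$, since
$e$ and $j$ tend to $0$ locally in $Q\setminus\Sigma$. Eliminating $j$
from \eqref{balance}, we obtain
\begin{equation}\label{moment}
\int\bigl(\zeta_t-\Pi:D^2\zeta-c\,\mathbf q\cdot\nabla\zeta\bigr)\,d\mu
+\int\zeta\,d\lambda=0\quad\text{for all }\zeta\in C_c^\infty(Q)\,.
\end{equation}

Let $z_0$ be a point where \eqref{second} holds, which is a
$\mu$-Lebesgue point of $\Pi$ and $\mathbf q$, and at which
$|\lambda|(Q_r(z_0))=\mathcal O(\mu(Q_r(z_0)))$. These properties hold
$m$-almost everywhere. By \eqref{second}, the inner normal to $E_{t_0}$
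at $x_0$ is $n:=\nabla\psi(z_0)/|\nabla\psi(z_0)|$. We may thus also
assume that $\mathbf q(z_0)=n/\theta$ for some $\theta\geq1$. Again by
\eqref{second},
\[
\psi=o(r^2)\quad\text{on }\Sigma\cap Q_{4r}(z_0)\,.
\]
Let $\eta_r$ be a cut-off function, equal to $1$ on $Q_r(z_0)$ and
supported in $Q_{2r}(z_0)$, with
$r|\nabla\eta_r|+r^2|D^2\eta_r|+r^2|\partial_t\eta_r|\leq C$.

First take $\zeta=\eta_{2r}^2\psi^2$ in \eqref{moment}. On $\Sigma$, the
quantities $\zeta$, $\zeta_t$ and $\nabla\zeta$ are $o(r^2)$. By the
Cauchy-Schwarz inequality for $\Pi$,
\begin{align*}
\Pi:D^2\zeta&=2\eta_{2r}^2\,\Pi\nabla\psi\cdot\nabla\psi
+8\eta_{2r}\psi\,\Pi\nabla\psi\cdot\nabla\eta_{2r}+o(r^2)\\
&\geq\eta_{2r}^2\,\Pi\nabla\psi\cdot\nabla\psi-o(r^2)\,.
\end{align*}
Using \eqref{density}, we deduce that
\begin{equation}\label{tilt}
\int_{Q_{2r}(z_0)}\Pi\nabla\psi\cdot\nabla\psi\,d\mu=o(r^{N+3})\,.
\end{equation}
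In particular $\Pi(z_0)n\cdot n=0$. As ${\rm Id}-\Pi(z_0)$ is
nonnegative with trace $1$, this forces $\Pi(z_0)={\rm Id}-n\otimes n$.

Next take $\zeta=\eta_r\psi$. The terms that contain $\psi$
undifferentiated contribute $o(r^{N+1})$. By \eqref{tilt}, so does the
term $2\Pi\nabla\psi\cdot\nabla\eta_r$. We are left with
\[
\int\eta_r\bigl(\psi_t-\Pi:D^2\psi-c\,\mathbf q\cdot\nabla\psi\bigr)\,d\mu
=o(r^{N+1})\,.
\]
Since $\int\eta_r\,d\mu\geq C^{-1}r^{N+1}$, letting $r\to0$ gives
\[
\psi_t=({\rm Id}-n\otimes n):D^2\psi+\frac c\theta\,|\nabla\psi|
\quad\text{at }z_0\,.
\]
By (iii), the same identity holds with $c$ in place of $c/\theta$. Hence
$\theta=1$ if $c(z_0)\neq0$. Finally $\mu\llcorner\Gamma^*\ll m$ by
Lemma \ref{lem:density}, and (iv) follows. The proof of Theorem
\ref{th:all} is complete.

\subsection{An auxiliary cooperative problem}\label{ss:coop}

From now on we write $I$ for $\sigma^{-1}(\ap-\am)I$, which does not
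affect the statement of Theorem \ref{th:generic}. We fix
$\gamma\in(\vartheta,1)$.

For a measurable $\chi:Q\to[0,1]$, let $v$ solve its initial value
problem in $({\rm RD}^0)$, and put
$\A\chi:=\sigma^{-1}\int_{\am}^{\ap}f_1(r,v)\,dr$. Then \eqref{force}
reads
\[
c=I+\A\chi\,.
\]
Let $\K\rho$ be the solution $k$ of $k_t=D\Delta k+\Lambda k+\Lambda\rho$
with $k(\cdot,0)=0$. The operator $\K$ is linear and positive. If the
constant $\Lambda$ is large, the maximum principle gives
\begin{equation}\label{dominate}
|\A\chi-\A\chi'|\leq\K|\chi-\chi'|\quad\text{in }\bar Q\,.
\end{equation}
Both operators are \emph{causal}: their values on $[0,t]$ depend only on
the argument on $[0,t]$. By the parabolic $L^p$ estimates, they map the
functions with values in $[0,1]$ into a bounded subset of $X^\gamma$,
and on these functions they are uniformly continuous from $L^1(Q)$ to
$C^0(\bar Q)$.

For $b\in\I$ and $s\in[0,1]$ we consider the cooperative problem
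\begin{equation}\label{coop}
c_s=b+s+2\K\chi_s\,,\qquad \varphi_s=\varphi[c_s]\,,\qquad
\chi_s=\one_{\{\varphi_s>0\}}\,.
\end{equation}
Iterating these relations from $\chi=0$ gives a nondecreasing sequence.
By (L1) its limit solves \eqref{coop}, and we always take this solution.
It is nondecreasing in $s$ and causal in $b$.

\begin{lemma}\label{lem:good}
Fix $b\in\I$. Almost every $s\in(0,1)$ is \emph{good for $b$}, in the
following sense: $\chi_{s'}\to\chi_s$ in $L^1(Q)$ as $s'\to s$, the set
$\{\varphi_s=0\}$ has measure zero, and
\begin{equation}\label{nohidden}
\Ha\bigl(\{\varphi_s(\cdot,t)=0\}\setminus
\partial^*\{\varphi_s(\cdot,t)>0\}\bigr)=0
\quad\text{for almost every }t\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $L>0$ be a common Lipschitz constant in $x$ of the forces $c_s$. Let
$s<s'$, so that $c_{s'}\geq c_s+s'-s$, and put
$r(t):=(s'-s)(1-e^{-Lt})/L$. Since $r'+Lr=s'-s$, for every $|y|\leq1$
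the function $\varphi_s(x+r(t)y,t)$ is a sub-solution for the force
$c_{s'}$. It therefore lies below $\varphi_{s'}$.

Fix $0<t_1\leq t_*$, with $t_*$ as in (L4). By what precedes, the signed
distance functions to the two interfaces at time $t_1$ differ by at
least $r(t_1)$. By (L2) and (L4) we may restart both flows from these
functions. Then (L1) gives
\begin{equation}\label{separation}
\dist\bigl(\{\varphi_s(\cdot,t)\geq0\},\{\varphi_{s'}(\cdot,t)\leq0\}\bigr)
\geq e^{-LT}r(t_1)\quad\text{for }t\geq t_1\,.
\end{equation}
In particular $|\{\varphi_s=0\}|\leq\|\chi_{s'}-\chi_s\|_{L^1}$. So the
first two properties hold at every continuity point of the monotone
function $s\mapsto\int_Q\chi_s$.

Now fix $t>0$ and put
$S(x):=\sup\bigl(\{0\}\cup\{s:\varphi_s(x,t)\leq0\}\bigr)$. The
right-hand side of \eqref{separation} is proportional to $s'-s$. Hence
$S$ is Lipschitz and, for $0<s<1$,
\[
\{S<s\}\subset\{\varphi_s(\cdot,t)>0\}\,,\qquad
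\{S>s\}\subset\{\varphi_s(\cdot,t)<0\}\,.
\]
By the coarea formulas for Lipschitz and for $BV$ functions, for almost
every $s$ the set $\{S=s\}$ and its subset $\partial^*\{S<s\}$ have the
same finite $\Ha$ measure. Fubini's theorem gives \eqref{nohidden}.
\end{proof}

The next lemma replaces the missing comparison principle.

\begin{lemma}\label{lem:trap}
Let $s<s'$ be good for $b$, and put
\[
I:=\tfrac12(c_s+c_{s'})-\A\chi_s\,.
\]
Then the driving force $c$ of every weak solution of $({\rm RD}^0)$ with
current $I$ satisfies $c_s\leq c\leq c_{s'}$ in $\bar Q$.
\end{lemma}

\begin{proof}
At $t=0$ we have $\A\chi=\A\chi_s$, so the inequalities are strict.
Suppose that they hold on $[0,t]$. On that interval
$\varphi_s\leq\varphi[c]\leq\varphi_{s'}$ by (L1). Since
$\{\varphi_{s'}=0\}$ is a null set, \eqref{weak} gives
$\chi_s\leq\chi\leq\chi_{s'}$ almost everywhere there. By causality,
\eqref{dominate} and \eqref{coop}, we have on $[0,t]$
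\[
\Bigl|c-\frac{c_s+c_{s'}}2\Bigr|=|\A\chi-\A\chi_s|
\leq\K(\chi_{s'}-\chi_s)=\frac{c_{s'}-c_s}2-\frac{s'-s}2\,.
\]
The inequalities are thus strict at time $t$, and by continuity they
persist up to time $T$.
\end{proof}

The currents of Lemma \ref{lem:trap} are close to $c_s-\A\chi_s$ when
$s'$ is close to $s$. We now show that this function can be placed near
any given current. The difficulty is that $b$ must compensate for a
feedback that depends on $b$ in a discontinuous way, while $s$ must
remain good for $b$.

\begin{lemma}\label{lem:delay}
There is a constant $C_1$ such that, for every $J\in\I$ and $\eta>0$,
there are $b\in\I$ and $s$ good for $b$ with
\[
\|c_s-\A\chi_s-J\|_{\I}<\eta\,,\qquad \|c_s-J\|_{X^\gamma}\leq C_1\,.
\]
\end{lemma}

\begin{proof}
Put $\B:=\A-2\K$. Let $\tau=T/n<1$ with $n$ an integer, and cut $Q$ into
the slabs $\Omega\times(k\tau,(k+1)\tau)$. On each slab choose a
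countable $L^1$-dense set of functions with values in $[0,1]$. Let
$\mathcal F$ be the countable family of functions on $Q$ obtained by
choosing one of them on each slab. For $\bar\chi\in\mathcal F$ put
\[
b_{\bar\chi}(x,t):=J(x,t)+(\B\bar\chi)\bigl(x,(t-\tau)_+\bigr)\,.
\]
By Lemma \ref{lem:good}, we can fix $s\in(0,\tau)$ that is good for all
the functions $b_{\bar\chi}$ at once.

We now select $\bar\chi$ one slab at a time. Suppose that it has been
chosen for $t<k\tau$, where $k\geq0$. Because of the delay, this
determines $b_{\bar\chi}$ for $t\leq(k+1)\tau$. By causality it also
determines the corresponding $\chi_s$ for $t\leq(k+1)\tau$. On the next
slab we choose $\bar\chi$ within $L^1$ distance $\tau^2$ of this
$\chi_s$. After $n$ steps we have $\bar\chi\in\mathcal F$ such that, for
$b=b_{\bar\chi}$,
\[
\|\bar\chi-\chi_s\|_{L^1(Q)}\leq T\tau\,.
\]

The function $c_s-J=b-J+s+2\K\chi_s$ is bounded in $X^\gamma$
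independently of $J$ and $\tau$. Moreover
\[
c_s-\A\chi_s-J=s+(\B\bar\chi)\bigl(x,(t-\tau)_+\bigr)-\B\chi_s\,.
\]
The right-hand side is bounded in $X^\gamma$ and tends to $0$ uniformly
as $\tau\to0$. It therefore tends to $0$ in $\I$.
\end{proof}

To use Theorem \ref{th:all} (iv), we must also keep the driving force
away from zero on most of the interface. A small fast oscillation does
this. Put $\gamma':=(1+\gamma)/2$ and fix $\nu$ with
$(1+\vartheta)/2<\nu<\gamma'$. Then $\omega^{-\nu}\sin\omega t\to0$ in
$\I$ as $\omega\to\infty$.

\begin{lemma}\label{lem:osc}
Given $R,\eta>0$, the following holds for all large $\omega$. If
$(\chi,v,\mu)$ is a limit associated with a current of norm at most $R$,
and $\|c_*\|_{X^\gamma}\leq R$, then
\[
\mu\bigl(\{c_*+\omega^{-\nu}\sin\omega t=0\}\bigr)<\eta\,.
\]
\end{lemma}

\begin{proof}
Mollifying $c_*$ in time at scale $1/\omega$, we get $\bar c$ with
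\[
|\bar c-c_*|\leq C\omega^{-\gamma'},\qquad
|\bar c_t|\leq C\omega^{1-\gamma'},\qquad |\nabla\bar c|\leq C\,.
\]
For $\delta>0$ let $Z:\R\to[0,1]$ be smooth, equal to $1$ on
$[-\delta,\delta]$ and supported in $[-2\delta,2\delta]$. The mean
$\bar Z(y)$ of $\tau\mapsto Z(y+\sin\tau)$ is at most $C\sqrt\delta$.
The function
\[
\Psi(y,\tau):=\int_0^\tau\bigl(Z(y+\sin\tau')-\bar Z(y)\bigr)\,d\tau'
\]
is periodic in $\tau$, and $|\Psi|+|\Psi_y|\leq C_\delta$. We apply
\eqref{time} to $\zeta=\omega^{-1}\Psi(\omega^\nu\bar c,\omega t)$ and
obtain
\[
\int Z(\omega^\nu\bar c+\sin\omega t)\,d\mu
\leq C\sqrt\delta+C_\delta\,\omega^{\nu-\gamma'}.
\]
On the set in the statement, the argument of $Z$ is
$\mathcal O(\omega^{\nu-\gamma'})$, so the integrand equals $1$ for
large $\omega$. It remains to choose first $\delta$ and then $\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{th:generic}}

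For $I\in\I$ let $\D(I)$ be the supremum of the three nonnegative
quantities
\[
\|c-c'\|_\infty\,,\qquad |\{\varphi[c]=0\}|\,,\qquad
\mu(\bar Q)-\sigma m(Q)\,.
\]
Here $c$ and $c'$ range over the driving forces of the weak solutions
with current $I$, and $(\chi,v,\mu)$ ranges over the limits associated
with $I$. Both ranges are nonempty by Theorem \ref{th:all} (i). We call
the third quantity the \emph{defect}.

Suppose that $\D(I)=0$. Then all weak solutions have the same force and
do not fatten, so they coincide by \eqref{weak}. Since $\mu\geq\sigma m$,
every limit has $\mu=\sigma m$. The limit is therefore unique, and all
the conclusions of the theorem follow from Theorem \ref{th:all} (i). By
Baire's theorem, it is enough to prove that $\{\D<\eta\}$ is open and
dense for every $\eta\in(0,1)$.

\medskip\noindent\emph{Step 1: $\D$ is upper semicontinuous.}
Let $I_k\to I$, and let $(\chi_k,v_k)$ be weak solutions with currents
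$I_k$ and forces $c_k$. Along a subsequence, $\chi_k\to\chi$ weakly-$*$
in $L^\infty$, while $v_k\to v$, $c_k\to c$ and
$\varphi[c_k]\to\varphi[c]$ uniformly. The equation for $v$ is affine in
$\chi$, so $(\chi,v)$ is a weak solution with current $I$. Moreover
$\limsup|\{\varphi[c_k]=0\}|\leq|\{\varphi[c]=0\}|$. This deals with the
first two quantities.

Now let $(\chi_k,v_k,\mu_k)$ be limits associated with $I_k$.
Approximate each of them within $1/k$ by a solution of $({\rm RD}^\ep)$
with $\ep<1/k$ and with a current within $1/k$ of $I_k$. By Theorem
\ref{th:all} (i), a subsequence of $(\chi_k,v_k,\mu_k)$ converges to a
limit $(\chi,v,\mu)$ associated with $I$. The total masses converge, and
the perimeter is lower semicontinuous. Hence
\begin{equation}\label{defect}
\limsup_{k\to\infty}\bigl(\mu_k(\bar Q)-\sigma m_k(Q)\bigr)
\leq\mu(\bar Q)-\sigma m(Q)\,.
\end{equation}

\medskip\noindent\emph{Step 2: density.}
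Let $I_0$ be smooth and $0<\eta'\leq\eta$. Put
$R:=\|I_0\|_{\I}+\|I_0\|_{X^\gamma}+C_1+2$. Choose $\omega$ so large
that Lemma \ref{lem:osc} applies and that
$J:=I_0+\omega^{-\nu}\sin\omega t$ satisfies $\|J-I_0\|_{\I}<\eta'$. Let
$b$ and $s$ be given by Lemma \ref{lem:delay} for $J$ and $\eta'$. Then
$I_\infty:=c_s-\A\chi_s$ is within $2\eta'$ of $I_0$, and
\begin{equation}\label{cs}
c_s=c_*+\omega^{-\nu}\sin\omega t\,,\qquad \|c_*\|_{X^\gamma}\leq R\,.
\end{equation}

Take numbers $s_k\downarrow s$ that are good for $b$, and put
$I_k:=\frac12(c_s+c_{s_k})-\A\chi_s$. Since $\chi_{s_k}\to\chi_s$ in
$L^1$, we have $c_{s_k}\to c_s$ and $I_k\to I_\infty$ in $\I$. By Lemma
\ref{lem:trap}, the forces $c,c'$ of any two weak solutions with current
$I_k$ lie between $c_s$ and $c_{s_k}$. Therefore
\[
\|c-c'\|_\infty\leq\|c_{s_k}-c_s\|_\infty\to0\,,\qquad
|\{\varphi[c]=0\}|\leq\|\chi_{s_k}-\chi_s\|_{L^1}\to0\,.
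\]

It remains to bound the defects of an arbitrary sequence of limits
associated with $I_k$. As in Step 1, a subsequence converges to a limit
$(\chi,v,\mu)$ associated with $I_\infty$, and \eqref{defect} holds. By
Lemma \ref{lem:trap} the force of this limit is $c_s$, so $\chi=\chi_s$
almost everywhere. By \eqref{inclusion}, $\mu$ is carried by
$\{\varphi_s=0\}$. Since $\mu_t\ll\Ha$, property \eqref{nohidden} shows
that $\mu$ is carried by $\Gamma^*$. Theorem \ref{th:all} (iv),
\eqref{cs} and Lemma \ref{lem:osc} now give
\[
\mu(\bar Q)-\sigma m(Q)\leq\mu(\{c_s=0\})<\eta\,.
\]
By \eqref{defect}, we conclude that $\D(I_k)<\eta$ for large $k$. For
large $k$ we also have $\|I_k-I_0\|_{\I}<3\eta'$. Smooth functions are
dense in $\I$, so $\{\D<\eta\}$ is dense. Theorem \ref{th:generic}
follows with $\mathcal G:=\{\D=0\}$.

\end{document}
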